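# Translation discreteness of Garside groups for elements and finite sets, and a counterexample to Sibert's tameness conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved that a Garside group has only finitely many conjugacy classes of bounded translation number. We strengthen this in two directions. First, it has only finitely many positive *elements* of bounded translation number. Second, Lee's theorem holds for finite *sets* up to simultaneous conjugacy: the joint translation number of a set is rational and is attained by a product of at most $\|\Delta\|$ of its elements, and this bound is optimal. The first result would follow from Sibert's conjecture that $\|\Delta^n\|=O(n)$ in every Garside monoid. We disprove that conjecture, and we show that $\|\Delta^n\|=O(n^{1+\varepsilon})$ always holds.

## 1. Introduction

### Notation

Let $G$ be a Garside group with positive monoid $G^+$, Garside element $\Delta$ and finite set $\mathcal D$ of simple elements, as in [Lee]. We use the following standard facts.

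The order $x\le y\iff x^{-1}y\in G^+$ makes $G$ a lattice with finite intervals. It is invariant under left multiplication, and under right multiplication by $\Delta^{\pm1}$. For $a\in G^+$, the norm $\|a\|$ is the largest number of nontrivial factors in a factorization of $a$ in $G^+$. Throughout,
$$N=\|\Delta\|.$$

Put $\sup g=\min\{k:g\le\Delta^k\}$, $\inf g=-\sup g^{-1}$ and $\operatorname{len}g=\sup g-\inf g$. The function $\sup$ is subadditive. The word length for $\mathcal D^{\pm1}$ is $|g|_{\mathcal D}=\max\{\sup g,-\inf g,\operatorname{len}g\}$.

For a finite generating set $X$, the translation number of $g$ is $t_X(g)=\lim|g^n|_X/n$. Changing $X$ changes it by a bounded factor. Put
$$t_{\sup}(g)=\lim \frac{\sup(g^n)}n,\qquad t_{\inf}(g)=-t_{\sup}(g^{-1}).$$
Both are conjugacy invariants, lie in $[\inf g,\sup g]$, and have absolute value at most $t_{\mathcal D}(g)$.

For a finite nonempty set $S\subset G$, define the *joint translation number*
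$$t_{\sup}(S)=\lim_{n\to\infty}\frac1n\max_{g\in S^n}\sup g .$$
By subadditivity, this limit exists and equals the infimum of the sequence. For $S\subset G^+$, it is the growth rate of the $\mathcal D$-word length on $S^n$.

### Known results

*Single elements.* Lee [Lee] proved that $G$ is strongly translation discrete: nontrivial elements have positive translation number, and only finitely many conjugacy classes satisfy $t_X\le r$. E.-K. Lee and S. J. Lee [LL1, LL2] sharpened this. They proved that:

- $t_{\sup}(g)$ is rational with denominator at most $N$;
- $t_{\mathcal D}(g)\ge1/N$ for $g\neq1$;
- the minimum of $\sup$ on the conjugacy class of $g$ is $\lceil t_{\sup}(g)\rceil$.

*Tameness.* The element $\Delta$ is *tame* if $\|\Delta^n\|\le cn$ for some constant $c$. This holds with $c=N$ when the relations preserve length. Charney, Meier and Whittlesey [CMW] proved translation discreteness assuming tameness. Sibert [S2] conjectured that every Garside monoid has a tame Garside element (see also [Lee, §7]). To my knowledge, the conjecture has remained open.

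Tameness gives $\|g\|\le c\,t_{\mathcal D}(g)$ for positive $g$, because $n\|g\|\le\|g^n\|\le c\sup(g^n)$. It therefore implies that positive conjugacy classes are finite, which is the hypothesis of [S1]. Kalka, Tsaban and Vinokur [KTV, §4] point out that in a general Garside group the set of conjugates with infimum bounded below might be infinite.

*Finite sets.* Garside groups act geometrically on Helly graphs [HuO]. Haettel and Osajda [HaO] show that a finitely generated group acting with unbounded orbits on a Helly graph of finite combinatorial dimension contains a hyperbolic element. Their statement gives no bound on the length of that element.

Breuillard and Fujiwara [BF] bound joint translation lengths in terms of short products for trees, hyperbolic spaces and symmetric spaces. Breuillard [B] shows that the joint spectral radius of non-archimedean $d\times d$ matrices is attained by a product of length $O(d\log d)$. I know of no earlier result of this kind for Garside groups.

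### New results

**Theorem A.** *For every $g\in G$,*
$$\operatorname{len}g\le N\,(t_{\sup}(g)-\inf g)\qquad\text{and}\qquad \operatorname{len}g\le N\,(\sup g-t_{\inf}(g)).$$
*In particular, $|g|_{\mathcal D}\le N\,t_{\mathcal D}(g)$ for every $g\in G^+$. For all $p$ and $r$, the set $\{g\in G:\inf g\ge p,\ t_X(g)\le r\}$ is finite.*

No conjugation is involved here. Thus Sibert's finiteness hypothesis always holds, and the possibility raised in [KTV] never occurs.

**Theorem B.** *Let $S\subset G$ be finite and nonempty.*

1. *The number $t_{\sup}(S)$ is rational with denominator at most $N$, and*
$$t_{\sup}(S)=\max_{1\le k\le N}\ \max_{g\in S^k}\frac{t_{\sup}(g)}k .$$
2. $\displaystyle\min_{x\in G}\max_{s\in S}\,\sup(x^{-1}sx)=\lceil t_{\sup}(S)\rceil$.
3. *If $t_{\mathcal D}(g)\le kr$ for all $1\le k\le N$ and $g\in S^k$, then some conjugate of $S$ lies in the $\mathcal D$-ball of radius $N(r+\lceil r\rceil)$ about $1$.*

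For every $N\ge2$, the constant $N$ is optimal in Theorem A and in both parts of Theorem B(1); see §3. When $|S|=1$, Theorem B(3) is Lee's theorem, and the case $r=0$ gives the positivity of translation numbers. For general $S$ we obtain the following.

**Corollary.** *Fix $X$, $m$ and $r$. Up to simultaneous conjugacy, there are only finitely many $m$-tuples in $G$ for which every product of at most $N$ entries (repetitions allowed) has $t_X\le r$.*

Applying this to the images of a generating tuple shows that the inner automorphisms have finite index in the group of automorphisms of $G$ that preserve every conjugacy class.

**Theorem C.**

1. *In every Garside monoid, $\|\Delta^n\|=O(n^{1+\varepsilon})$ for every $\varepsilon>0$.*
2. *There is a Garside monoid with $N=4$ and $130$ simple elements in which*
$$\|\Delta^n\|\ge \tfrac1{72}\,n\,2^{\sqrt{\log_3 n}}\qquad\text{for all } n\ge81 .$$
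*It has no tame Garside element. Hence Sibert's conjecture is false.*

Theorems A and C(1) give $\|g\|=O(t_{\mathcal D}(g)^{1+\varepsilon})$ on $G^+$. By C(2), one cannot take $\varepsilon=0$.

## 2. An exchange inequality

Put
$$\delta(x,y)=\sup(x^{-1}y)=\min\{k:y\le x\Delta^k\}.$$
This is nonincreasing in $x$ and nondecreasing in $y$, and $\delta(x\Delta^a,y\Delta^b)=\delta(x,y)-a+b$. The next lemma says that $\delta$ has tropical rank at most $N$ in the sense of [DSS].

**Lemma 2.1.** *For all $x_0,\dots,x_N,y_0,\dots,y_N\in G$, there is a permutation $\pi\ne\mathrm{id}$ with*
$$\sum_{i=0}^N\delta(x_i,y_i)\le\sum_{i=0}^N\delta(x_i,y_{\pi(i)}).$$

*Proof.* Suppose not. Multiplying an $x_i$ or a $y_i$ on the right by a power of $\Delta$ changes all these sums by the same amount. So we may assume that $\delta(x_i,y_i)=0$ for all $i$.

Give the arc $i\to j$, for $i\ne j$, the weight $\delta(x_i,y_j)$. By assumption, every directed cycle has negative weight. Hence there is a largest weight $u_j$ of a directed path ending at $j$, and $u_i+\delta(x_i,y_j)\le u_j$.

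Replace $x_i,y_i$ by $x_i\Delta^{-u_i},y_i\Delta^{-u_i}$. Now all weights are at most $0$, while the cycle weights and the values $\delta(x_i,y_i)$ are unchanged. The arcs of weight $0$ contain no cycle, so we can renumber to make each of them go from a smaller to a larger index. Weights are integers, so
$$y_j\le x_i\ \text{ for all }i,j,\qquad y_j\Delta\le x_i\ \text{ for }j<i,\qquad y_i\Delta\not\le x_i .$$

Put $z_0=y_0\vee\dots\vee y_N$ and $z_{i+1}=z_i\vee y_i\Delta$. Then $z_i\le x_i$ and $z_{i+1}\not\le x_i$. Therefore
$$z_0<z_1<\dots<z_{N+1}=z_0\Delta,$$
which contradicts $\|\Delta\|=N$. ∎

Let $S\subset G$ be finite and nonempty, and let $c\in G$ and $\lambda\in\mathbb R$. For a word $w$ of length $|w|$ in the alphabet $S$, put
$$f(w)=\sup(cw)-\lambda|w|.$$
Given words $p_i,q_i$ for $0\le i\le N$, apply Lemma 2.1 with $x_i=(cp_i)^{-1}$ and $y_i=q_i$. It gives $\pi\neq\mathrm{id}$ with
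$$\sum_i f(p_iq_i)\le\sum_i f(p_iq_{\pi(i)}).\tag{1}$$

**Lemma 2.2.** *If $\lambda\ge t_{\sup}(S)$, then $f(w)\le\max_{|u|<N}f(u)$ for every word $w$.*

*Proof.* By continuity in $\lambda$, we may assume that $\lambda>t_{\sup}(S)$. Then $f(w)\to-\infty$ as $|w|\to\infty$, so $f$ has a maximum. Let $w$ be a shortest maximizer.

If $|w|\ge N$, write $w=p_iq_i$ with $|p_i|=i$ for $0\le i\le N$. By (1), every $p_iq_{\pi(i)}$ is a maximizer. For some $i$ we have $\pi(i)>i$, and that maximizer is shorter than $w$. This is a contradiction. ∎

## 3. Proofs of Theorems A and B

*Proof of Theorem A.* Apply Lemma 2.2 with $S=\{g\}$, $c=g^{1-N}$, $\lambda=t_{\sup}(g)$ and $w=g^N$. For some $0\le j\le N-1$ we get
$$\sup g-N\lambda\le\sup(g^{-j})-(N-1-j)\lambda .$$
Since $\sup(g^{-j})\le-j\inf g$ and $\lambda\ge\inf g$, this gives
$$\operatorname{len}g\le(j+1)(\lambda-\inf g)\le N(\lambda-\inf g).$$

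The second inequality is the first one applied to $g^{-1}$. For positive $g$, the first gives $|g|_{\mathcal D}=\sup g\le N\lambda-(N-1)\inf g\le Nt_{\mathcal D}(g)$. Finally, a lower bound on $\inf g$ and an upper bound on $t_X(g)$ confine $g$ to a finite interval of $G$. ∎

The next proof uses a lexicographically least word. I borrow this device from the proof of Ufnarovskij's independence theorem [U].

*Proof of Theorem B(1).* Put $\rho=t_{\sup}(S)$ and $f(w)=\sup w-\rho|w|$. Then $f$ is subadditive, and $f\le C$ for some constant $C$ by Lemma 2.2. Also $\max_{|w|=n}f(w)\ge0$ for all $n$. So
$$A=\limsup_{n\to\infty}\ \max_{|w|=n}f(w)$$
is finite.

Say that finite words $w_m$ converge to an infinite word $W$ if each finite prefix of $W$ is a prefix of $w_m$ for all large $m$. Let $\Omega\subset S^{\mathbb N}$ be the set of limits of sequences with $f(w_m)\to A$. It is nonempty by compactness and closed by a diagonal argument. Order $S$, and let $W$ be the lexicographically least element of $\Omega$. Choose $w_m\to W$ with $f(w_m)\to A$.

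For $0\le i\le N$ and large $m$, write $W=p_iW_i$ and $w_m=p_iq_{i,m}$, where $|p_i|=i$. After passing to a subsequence, (1) holds with the same $\pi\ne\mathrm{id}$ for all $m$:
$$(N+1)f(w_m)\le\sum_i f(p_iq_{\pi(i),m}).$$
Each term on the right has upper limit at most $A$. Hence
$$f(p_iq_{\pi(i),m})\to A\quad\text{for every }i.\tag{2}$$

Choose $i$ with $\pi(i)\ne i$. The differences $f(p_iq_{\pi(i),m})-f(w_m)$ lie in $\mathbb Z+(\pi(i)-i)\rho$ and tend to $0$. So $(\pi(i)-i)\rho\in\mathbb Z$, and $\rho$ has denominator at most $N$.

By (2), $p_iW_{\pi(i)}\in\Omega$ for every $i$. Minimality of $W$ gives $W_{\pi(i)}\ge W_i$. Going around a nontrivial cycle of $\pi$, we find $i<j$ with $W_i=W_j$. Thus $W=p_iuuu\cdots$ for a word $u$ of length $j-i\le N$.

For each $n$, the word $w_m$ begins with $p_iu^n$ when $m$ is large, and then $f(w_m)\le f(u^n)+2C$. Hence $f(u^n)\ge A-2C$ for all $n$, so $t_{\sup}(u)\ge|u|\rho$. Conversely, $t_{\sup}(g)\le k\rho$ for all $g\in S^k$ by definition. ∎

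*Proof of Theorem B(2).* The inequality $\ge$ holds because $t_{\sup}(S)$ is invariant under conjugation and $\sup$ is subadditive and integer-valued.

Put $b=\lceil\rho\rceil$. As $w$ runs over all words, including the empty one, the elements $w\Delta^{-b|w|}$ satisfy $\sup(w\Delta^{-b|w|})\le f(w)\le C$. Their finite joins with $1$ lie in a finite interval, so
$$x=\bigvee_w w\Delta^{-b|w|}$$
exists. For $s\in S$ we have $sx\Delta^{-b}=\bigvee_w sw\Delta^{-b|sw|}\le x$. This says that $\sup(x^{-1}sx)\le b$. ∎

*Proof of Theorem B(3).* By parts 1 and 2, after conjugating $S$ we have $\sup s\le\lceil r\rceil$ for all $s\in S$. Also $t_{\inf}(s)\ge-r$. Theorem A gives
$$\operatorname{len}s\le N(\sup s+r),\qquad -\inf s\le(N-1)\sup s+Nr .$$
Hence $|s|_{\mathcal D}\le N(r+\lceil r\rceil)$. ∎

**Optimality.** Let $N\ge2$, and let $\sigma$ be the cyclic shift on $\mathbb Z^N$. Give $\mathbb Z^N$ the group law $u\cdot v=u+\sigma^{\Sigma(u)}v$, where $\Sigma(u)$ is the sum of the coordinates of $u$.

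The nonnegative vectors form a monoid whose prefix order is the coordinatewise order. It is a Garside monoid with central Garside element $\Delta=(1,\dots,1)$ of norm $N$; it is one of the structure monoids of [Ch]. Here $\sup$ and $\inf$ are the largest and smallest coordinates.

Let $g=(m,0,\dots,0)$ with $m>0$ and $m\equiv1\pmod N$. Then $g^N=\Delta^m$, so $t_{\sup}(g)=m/N$. This number has denominator exactly $N$, and the first inequality of Theorem A is an equality.

Now let $S$ be the standard basis. Then $S^n$ consists of all nonnegative vectors of sum $n$, so $t_{\sup}(S)=1$. If $g\in S^k$ with $0<k<N$, each coordinate of $g^2=g+\sigma^kg$ is the sum of two different coordinates of $g$. So $t_{\sup}(g)\le k/2$, and products of length $N$ are needed.

## 4. Proof of Theorem C(1)

A *chain* is a finite nonempty totally ordered subset $C$ of $G$. A *segment* of $C$ is a nonempty set of consecutive elements. Put $\operatorname{diam}C=\delta(\min C,\max C)$.

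An *$r$-frame* of $C$ is a sequence $x_0\le\dots\le x_r=\min C$ in $G$. Its *defect* is
$$\sum_{k<r}\bigl(\delta(x_k,\max C)-\delta(x_k,x_{k+1})\bigr).$$
Every chain has a $0$-frame of defect $0$.

**Lemma 4.1.** *Suppose that $C$ has an $r$-frame of defect at most $a$.*

1. *If $\delta(\min C,\cdot)$ varies by at most $b$ on a segment $C'$, then $C'$ has an $(r+1)$-frame of defect at most $a+b$.*
2. *If $r=N$, then $\operatorname{diam}C\le a$.*

*Proof.* For part 1, append $\min C'$ to the frame. The old terms of the defect do not increase, and the new term is at most $b$.

For part 2, put $y=x_{N+1}=\max C$. Lemma 2.1 gives $\pi\ne\mathrm{id}$ with
$$\sum_{k=0}^N\delta(x_k,x_{k+1})\le\sum_{k=0}^N\delta(x_k,x_{\pi(k)+1}).$$
The $k$th term on the right is at most $\delta(x_k,y)$. For some $k$ we have $\pi(k)<k$, and that term is at most $0\le\delta(x_k,y)-\delta(x_N,y)$. So the right side is at most $\sum_{k<N}\delta(x_k,y)$. Rearranging gives $\delta(x_N,y)\le a$. ∎

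Let $a>0$ and $T\ge1$ be real. A chain $C$ of diameter at most $Ta$ can be cut into at most $NT+1$ segments on which $\delta(\min C,\cdot)$ varies by at most $a/N$. Repeat this on each segment, for $N$ rounds in all. By Lemma 4.1:

(∗) *A chain of diameter at most $Ta$ can be cut into at most $(NT+1)^N$ segments of diameter at most $a$.*

Let $\Phi_r(T)$ be the least integer with the following property. For every $a>0$, every chain of diameter at most $Ta$ with an $r$-frame of defect at most $a$ can be cut into at most $\Phi_r(T)$ segments of diameter at most $a$. The function $\Phi_r$ is finite by (∗) and is nondecreasing. By Lemma 4.1(2), $\Phi_N=1$.

For $r<N$ and $T\ge R\ge1$, we claim that
$$\Phi_r(T)\le(2N+1)^N\,\Phi_{r+1}(R)\,\bigl(\Phi_r(T/R)+T\bigr).\tag{3}$$
Take a chain $C$ as in the definition of $\Phi_r(T)$. Cut it into at most $\Phi_r(T/R)$ segments of diameter at most $Ra$. Make at most $T$ further cuts, at the places where $\lfloor\delta(\min C,\cdot)/a\rfloor$ changes.

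By Lemma 4.1(1), each piece has an $(r+1)$-frame of defect at most $2a$. So it can be cut into at most $\Phi_{r+1}(R)$ segments of diameter at most $2a$. Applying (∗) to these segments proves (3).

We now show by downward induction on $r$ that $\Phi_r(T)=O(T^{1+\varepsilon})$ for every $\varepsilon>0$. Assume this for $r+1$. Given $\varepsilon$, choose $R>1$ with $(2N+1)^N\Phi_{r+1}(R)\le R^{1+\varepsilon}$. By (3), the numbers $\varphi_m=\Phi_r(R^m)R^{-m(1+\varepsilon)}$ satisfy
$$\varphi_m\le\varphi_{m-1}+R^{1+\varepsilon-m\varepsilon}.$$
So they are bounded, which completes the induction.

A segment of diameter at most $1/2$ is a single point. Hence a chain from $1$ to $\Delta^n$ has at most $\Phi_0(2n)=O(n^{1+\varepsilon})$ elements. ∎

## 5. Proof of Theorem C(2)

### 5.1. Germs

We build the monoid from its simple elements. This method is standard [DDGKM], and related constructions appear in [HH]. Our monoid has no additive length function, so we prove the version we need.

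A *germ* is a finite set $P$ with distinct elements $1$ and $\Delta$, an involution $a\mapsto a^*$, and a partial product, such that:

- **(G1)** $1a=a1=a$; also $(ab)c$ is defined if and only if $a(bc)$ is, and then they are equal.
- **(G2)** $ab=\Delta$ if and only if $b=a^*$.
- **(G3)** $ab=1$ only if $a=b=1$.
- **(G4)** $P$ is a lattice, where $a\le b$ means that $b=ac$ for some $c$.

Axioms (G1) and (G2) give
$$ab=d\iff bd^*=a^*\iff d^*a=b^*.$$
So the product is cancellative on both sides. With (G3), it follows that $\le$ is a partial order.

Moreover, $ab$ is defined exactly when $b\le a^*$, and $b\mapsto ab$ is an order isomorphism $[1,a^*]\to[a,\Delta]$. Finally, $b$ right-divides $d$ exactly when $d^*\le b^*$. So the opposite product also makes $P$ a germ.

Let $M(P)$ be the monoid generated by $P$, with the relations $a\cdot b=c$ whenever $ab=c$ in $P$, and with $1$ equal to the empty word.

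**Lemma 5.1.** *$M=M(P)$ is a Garside monoid. The element $\Delta$ is a central Garside element, and its poset of simple elements is $P$.*

*Proof.* We use Dehornoy's word reversing. For $a,b\in P$, define $a\backslash b\in P$ by $a(a\backslash b)=a\vee b$. Extend this to words by filling in a rectangular grid:
$$(uv)\backslash w=v\backslash(u\backslash w),\qquad u\backslash(vw)=(u\backslash v)\bigl((v\backslash u)\backslash w\bigr),$$
with $\emptyset\backslash w=w$ and $u\backslash\emptyset=\emptyset$. The word $u\backslash w$ has the same length as $w$, and $u(u\backslash w)=w(w\backslash u)$ in $M$.

Suppose that $ab=c$ in $P$, and let $d\in P$. The order isomorphism above gives $a\bigl(b\vee(a\backslash d)\bigr)=c\vee d$. By associativity and cancellation in $P$,
$$b\backslash(a\backslash d)=c\backslash d,\qquad (d\backslash a)\bigl((a\backslash d)\backslash b\bigr)=d\backslash c .$$
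Also $1\backslash d=d$ and $d\backslash1=1$. By induction on the length of $w$, applying a defining relation to $u$ leaves $u\backslash w$ unchanged and applies a defining relation to $w\backslash u$. So $\backslash$ is well defined on $M$.

Induction on length gives $u\backslash u=1$, and hence $u\backslash(uw)=w$. So $M$ is left cancellative. If $ux=wy$, then $x=u\backslash(wy)$ has $u\backslash w$ as a prefix. So $u(u\backslash w)$ is a least common right multiple of $u$ and $w$.

By (G3), a word represents $1$ only if all its letters are $1$. In particular, $M$ has no nontrivial units. If $a,b\in P$ and $a=bx$ in $M$, then $a\backslash b=x\backslash1=1$, so $b\le a$ in $P$. Hence $P$ embeds in $M$ as a poset.

If $z=uw$ and $z$ is a product of $k$ letters, then so is $w=u\backslash z$. Thus every element has finitely many right divisors, and the right divisors of $\Delta$ lie in $P$.

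The symmetric statements follow by using the opposite germ. Cancellativity and finiteness of divisors show that $M$ is atomic. Greatest common divisors exist as least common multiples of the common divisors. Finally, $\Delta=aa^*=a^*a$ for all $a\in P$. So $P$ is the set of left divisors and the set of right divisors of $\Delta$, and $a\Delta=aa^*a=\Delta a$. ∎

An *atom* of a germ is an element other than $1$ and $\Delta$ that is not a product of two nontrivial elements.

**Lemma 5.2 (gluing).** *Let $P$ and $Q$ be germs with the same $1$ and $\Delta$. Suppose that $P\cap Q=\{1,\Delta\}\cup C$ with $C=A\cup A^*$, where each $a\in A$ is an atom of both germs and has the same $a^*$ in both. Assume that:*

*(i) distinct elements of $C$ are incomparable in $P$;*

*(ii) distinct elements of $C$ have meet $1$ and join $\Delta$ in $Q$.*

*Then $P\cup Q$, with the products of $P$ and of $Q$ and no others, is a germ.*

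*Proof.* The set $C$ is an antichain in both germs. So if $a,b\in P\cap Q$ and $ab$ is defined in either germ, then $a=1$, $b=1$ or $b=a^*$. The two products therefore agree. Axioms (G2) and (G3) are clear.

For (G1), let $a,b,c\ne1$. Suppose that $d=ab$ is computed in one germ and $dc$ in the other. Then $d\in C$ and $d$ is not an atom, so $d^*\in A$. Since $1\ne c\le d^*$, we have $c=d^*$. So $(ab)c$ can be computed entirely in the first germ, where it equals $a(bc)$. The converse is symmetric.

For (G4), note that $P$ and $Q$ are induced subposets of $P\cup Q$. An element that lies in only one of them is comparable only with elements of that one. A finite poset with a least element is a lattice if it has joins, so it suffices to find the join of two incomparable elements $p,q$.

- If $p,q\in P$, all their common upper bounds lie in $P$. When $p,q\in C$, this follows from (ii). So their join in $P$ works.
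- If $p,q\in Q$ and they are not both in $P$, all their common upper bounds lie in $Q$. So their join in $Q$ works.
- If $p\notin Q$ and $q\notin P$, their common upper bounds lie in $C\cup\{\Delta\}$. By (ii), at most one element of $C$ lies above $q$. So there is a least common upper bound. ∎

### 5.2. The construction

We glue three kinds of germs, called *blocks*. The first comes from a lattice in a product of trees. It is modelled on Wise's anti-tori [W] and on the bireversible lamplighter automaton of [BDR]. The second is modelled on the Dicks–Leary relations $a^nb^nc^n=1$ [DL].

**The block $T$.** Let
$$\Gamma=\langle\alpha_i,\beta_j\ (i,j\in\mathbb F_3)\mid \beta_j\alpha_{j+k}=\alpha_{k-j}\beta_k\ \ (j,k\in\mathbb F_3)\rangle .$$
The four corners of a relator square carry the index pairs $(j,j+k)$, $(j,k-j)$, $(k,j+k)$ and $(k,k-j)$. Each of these runs exactly once through $\mathbb F_3^2$. So the presentation complex is a one-vertex square complex whose link is the complete bipartite graph on $\{\alpha_i^{\pm1}\}$ and $\{\beta_j^{\pm1}\}$.

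The universal cover of such a complex is a product of two trees [W, BM]. Here both trees are $6$-regular, with the $\alpha$-edges in the first direction and the $\beta$-edges in the second. The group $\Gamma$ acts simply transitively on the vertices and preserves the factors.

Let $|\gamma|_1$ and $|\gamma|_2$ be the distances from $1$ to $\gamma$ in the two factors. Define a group and a submonoid by
$$H=\{(\gamma,n_1,n_2)\in\Gamma\times\mathbb Z^2: n_i\equiv|\gamma|_i \ (\mathrm{mod}\ 2)\},\qquad H^+=\{(\gamma,n_1,n_2)\in H:|\gamma|_i\le n_i\},$$
where the conditions hold for $i=1,2$. Put $\Delta=(1,2,2)$, $h^*=h^{-1}\Delta$ and
$$T=\{h\in H: h\in H^+,\ h^*\in H^+\}.$$
The product of two elements of $T$ is their product in $H$, whenever that lies in $T$.

The monoid $H^+$ has no nontrivial units. Since $\Delta$ is central, $T$ is closed under taking factors in $H^+$. This gives (G1)–(G3).

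Identify $\Gamma$ with the set of pairs of vertices of the two trees. Then $T$ is the product of two copies of one lattice. That lattice has bottom $(o,0)$, top $(o,2)$, and six incomparable elements $(p,1)$, where $o$ is the base vertex and $p$ is a neighbour of $o$. So $T$ is a germ with $64$ elements and height $4$.

The atoms $x_i=(\alpha_i,1,0)$ and $s_j=(\beta_j,0,1)$ satisfy
$$s_jx_{j+k}=x_{k-j}s_k.\tag{4}$$
The six elements $x_i,x_i^*$ are pairwise incomparable. Indeed, $x_j\le x_i^*$ would require $|\alpha_j^{-1}\alpha_i^{-1}|_1\le0$, whereas this distance is $2$.

**The blocks $B_j$, for $j\in\mathbb Z/6$.** Take new symbols $c_j$ for $j\in\mathbb Z/6$, and $e_i,f_i$ for $i=0,1,2$. Let $B_j$ be the set of subsets of
$$\{c_j,c_{j+1},x_i\}\ \text{ if }j=2i,\qquad\quad\{c_j,c_{j+1},e_i,f_i\}\ \text{ if }j=2i+1.$$
The product is disjoint union and $*$ is complementation. This is a germ whose atoms commute and have product $\Delta$.

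**The blocks $K_a$, for $a\in\{e_0,f_0,e_1,f_1,e_2,f_2\}$.** The block $K_a$ has ten elements: $1$, $\Delta$, the four atoms $a,x_0,\mu_a,\nu_a$, and their four images under $*$. Besides the products with $1$ and the products $pp^*=\Delta$, its products are
$$a\mu_a=\mu_ax_0=\nu_a^*,\qquad \nu_aa=x_0\nu_a=\mu_a^*,\qquad \mu_a\nu_a=a^*,\qquad \nu_a\mu_a=x_0^*.\tag{5}$$

A product of three nontrivial elements, with either bracketing, is defined exactly for the cyclic rotations of $(a,\mu_a,\nu_a)$ and $(x_0,\nu_a,\mu_a)$. It then equals $\Delta$. The only strict inequalities not involving $1$ or $\Delta$ are
$$a<\nu_a^*>\mu_a<a^*,\qquad x_0<\mu_a^*>\nu_a<x_0^*.\tag{6}$$
So $K_a$ is a germ.

**Gluing.** Let $P$ be the union of these thirteen blocks. We identify the elements $1$, the elements $\Delta$, atoms with the same name, and the images of those atoms under $*$. We identify nothing else. Lemma 5.2 shows that $P$ is a germ, in four steps.

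1. Form $B_0\cup B_1\cup B_2$ and $B_3\cup B_4\cup B_5$. Each gluing is along a single atom $c_j$, and $c_j,c_j^*$ have meet $1$ and join $\Delta$ on both sides.
2. Glue these two halves along $A=\{c_0,c_3\}$. In each half, $c_0,c_0^*$ lie only in one end block, and $c_3,c_3^*$ lie only in the other. The end blocks share only $1$ and $\Delta$. So (ii) holds in both halves.
3. Glue $T$ to this hexagon along $A=\{x_0,x_1,x_2\}$. We checked (i) in $T$. Condition (ii) holds in the hexagon, because $x_i,x_i^*$ lie only in $B_{2i}$, and any two of $B_0,B_2,B_4$ share only $1$ and $\Delta$.
4. Attach the blocks $K_a$ one at a time, along $A=\{a,x_0\}$. Condition (ii) holds in $K_a$ by (6). Condition (i) holds in the germ built so far, because no earlier block contains both $a$ and $x_0$, and no block has $a\le a^*$ or $x_0\le x_0^*$.

The germ $P$ has $64+12+3\cdot10+6\cdot4=130$ elements. Apart from $1$ and $\Delta$, only atoms and their images under $*$ lie in more than one block. So every chain lies in a single block, and $P$ has height $4$.

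By Lemma 5.1, $M=M(P)$ is a Garside monoid with central $\Delta$ and $N=4$. Let $G$ be its group of fractions.

### 5.3. Superlinear growth

Put $v=x_0$. A *letter* will mean an element of $P^{\pm1}\subset G$.

**Lemma 5.3.** *Let $\eta$ be a power of $3$, and let $\ell$ be a positive multiple of $3\eta$. Then $v^\ell\Delta^{8\eta+4\ell/\eta}$ has a factorization in $M$ in which at least $2\ell/\eta$ factors equal $v^\eta$.*

*Proof.* Put $n=3\eta$. For $y\in\mathbb F_3^{\mathbb Z/n}$, put $x(y)=x_{y_0}\cdots x_{y_{n-1}}$ and $(\sigma y)_i=y_{i+1}$. Applying (4) $n$ times gives
$$s_{y_0}\,x\bigl((\sigma+1)y\bigr)=x\bigl((\sigma-1)y\bigr)\,s_{y_0}.$$

Since $n$ is a power of $3$, we have $(\sigma-1)^n=0$ and $(\sigma+1)^n=2$. So the operator $L=(\sigma-1)(\sigma+1)^{-1}$ is defined, and $L^n=0$. Each $x(y)$ is conjugate to $x(Ly)$ by one letter, and hence to $x(0)=v^n$ by $n$ letters. In particular, $x_0^\eta x_1^\eta x_2^\eta$ is conjugate to $v^{3\eta}$ by $3\eta$ letters.

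The blocks $B_j$ give
$$x_0^\eta x_1^\eta x_2^\eta=\Delta^{3\eta}c_0^{-\eta}c_1^{-\eta}\cdots c_5^{-\eta}$$
and
$$W:=e_0^\eta f_0^\eta e_1^\eta f_1^\eta e_2^\eta f_2^\eta=\Delta^{3\eta}c_1^{-\eta}\cdots c_5^{-\eta}c_0^{-\eta}.$$
These two elements are conjugate by $c_0^\eta$. Therefore $v^\ell=h^{-1}W^{\ell/(3\eta)}h$, where $h$ is a product of $4\eta$ letters.

By (5), $a^\eta=\mu_av^\eta\mu_a^{-1}$ for each of the six atoms $a$ occurring in $W$. So $v^\ell$ is a product of $2\ell/\eta$ copies of $v^\eta$ and $8\eta+4\ell/\eta$ other letters. Multiplying each of those other letters by the central element $\Delta$ makes it positive. ∎

Fix $m\ge1$, and put $\eta_k=3^{m(m+1-k)}$ for $0\le k\le m$. Start with $v^{\eta_0}$. For $k=0,\dots,m-1$, apply Lemma 5.3 to the current copies of $v^{\eta_k}$, with $\ell=\eta_k$ and $\eta=\eta_{k+1}$. After $k$ steps we have $2^k\eta_0/\eta_k$ copies of $v^{\eta_k}$.

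Since $\eta_{k+1}/\eta_k=3^{-m}$ and $\eta_{k+1}\ge3^m$, the total exponent of $\Delta$ used is
$$\sum_{k=0}^{m-1}2^k\eta_0\Bigl(\frac{8\eta_{k+1}}{\eta_k}+\frac4{\eta_{k+1}}\Bigr)\le12\Bigl(\frac23\Bigr)^m\eta_0\le8\eta_0 .$$
So $v^{\eta_0}\Delta^{8\eta_0}$ has a factorization in $M$ with $2^m\eta_0$ factors equal to $v$. Multiplying by $(v^*)^{\eta_0}$ gives
$$\|\Delta^{n_m}\|\ge\frac{2^m\,n_m}9,\qquad\text{where } n_m=9\eta_0=3^{m(m+1)+2}.$$

For $n\ge81=n_1$, take the largest $m$ with $n_m\le n$. Then $n<n_{m+1}\le3^{(m+2)^2}$, so $m>\sqrt{\log_3n}-2$. The norm is superadditive, so
$$\|\Delta^n\|\ge\Bigl\lfloor\frac n{n_m}\Bigr\rfloor\|\Delta^{n_m}\|\ge\frac{2^mn}{18}\ge\frac{n\,2^{\sqrt{\log_3n}}}{72}.$$

Finally, let $\Delta'$ be any Garside element of $M$. Then $\Delta\le\Delta'^k$ for some $k\ge1$. Since $\Delta$ is central, $\Delta^n\le\Delta'^{kn}$ for all $n\ge1$. So $\|\Delta'^{kn}\|\ge\|\Delta^n\|$, and $\Delta'$ is not tame. ∎

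## References

- [B] E. Breuillard, *On the joint spectral radius*, arXiv:2103.09089.
- [BDR] I. Bondarenko, D. D'Angeli, E. Rodaro, *The lamplighter group $\mathbb Z_3\wr\mathbb Z$ generated by a bireversible automaton*, Comm. Algebra 44 (2016).
- [BF] E. Breuillard, K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, arXiv:1804.00748.
- [BM] M. Burger, S. Mozes, *Lattices in product of trees*, Publ. Math. IHÉS 92 (2000).
- [Ch] F. Chouraqui, *Garside groups and Yang–Baxter equation*, Comm. Algebra 38 (2010).
- [CMW] R. Charney, J. Meier, K. Whittlesey, *Bestvina's normal form complex and the homology of Garside groups*, Geom. Dedicata 105 (2004).
- [DDGKM] P. Dehornoy, with F. Digne, E. Godelle, D. Krammer, J. Michel, *Foundations of Garside Theory*, EMS, 2015.
- [DL] W. Dicks, I. Leary, *Presentations for subgroups of Artin groups*, Proc. Amer. Math. Soc. 127 (1999).
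- [DSS] M. Develin, F. Santos, B. Sturmfels, *On the rank of a tropical matrix*, in *Combinatorial and Computational Geometry*, MSRI Publ. 52 (2005).
- [HaO] T. Haettel, D. Osajda, *Locally elliptic actions, torsion groups, and nonpositively curved spaces*, arXiv:2110.12431.
- [HH] T. Haettel, J. Huang, *New Garside structures and applications to Artin groups*, arXiv:2305.11622.
- [HuO] J. Huang, D. Osajda, *Helly meets Garside and Artin*, Invent. Math. 225 (2021).
- [KTV] A. Kalka, B. Tsaban, G. Vinokur, *Complete simultaneous conjugacy invariants in Artin's braid groups*, arXiv:1403.4622.
- [Lee] S. J. Lee, *Garside groups are strongly translation discrete*, J. Algebra 309 (2007); arXiv:math/0411470.
- [LL1] E.-K. Lee, S. J. Lee, *Translation numbers in a Garside group are rational with uniformly bounded denominators*, arXiv:math/0604061.
- [LL2] E.-K. Lee, S. J. Lee, *Some power of an element in a Garside group is conjugate to a periodically geodesic element*, arXiv:math/0604144.
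- [S1] H. Sibert, *Extraction of roots in Garside groups*, Comm. Algebra 30 (2002).
- [S2] H. Sibert, *Tame Garside monoids*, J. Algebra 281 (2004).
- [U] V. A. Ufnarovskij, *An independence theorem and its consequences*, Mat. Sb. 128 (1985).
- [W] D. T. Wise, *Complete square complexes*, Comment. Math. Helv. 82 (2007).
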